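# Inverting the Markovian projection for pure jump processes by a single contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larsson and Long constructed pure jump processes whose jump measure has compensator $\frac{\eta_t}{\mathbb E[\eta_t\mid X_{t-}]}\lambda(t,X_{t-})\,\nu(d\xi)\,dt$. We give one short proof of both of their existence theorems. It uses only the compensation formula for a Poisson process, an elementary inequality for conditional expectations, and Banach's fixed point theorem. It needs no time regularity of $\eta$ and allows an arbitrary jump law $\nu$. The same idea gives uniqueness in law for general jump sizes, which they left open.

## 1. The theorem and earlier work

Let $(\Omega,\mathcal F,\mathbb F,\mathbb P)$ satisfy the usual conditions. Fix $0<L<U$ and put $K=U^2/L$. The data are:

- an $\mathbb F$-predictable process $\eta$ with values in $[L,U]$;
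- a Borel function $\lambda:\mathbb R_+\times\mathbb R^d\to[0,U]$;
- a probability measure $\nu$ on $\mathbb R^d$ with $\nu(\{0\})=0$.

A *step process* is a càdlàg, piecewise constant process that starts at $0$ and has finitely many jumps in bounded time intervals. A $\mathbb G$-adapted step process $X$ has *intensity* $a$ if $a\ge0$ is $\mathbb G$-predictable and

$$
\mathbb E\sum_{t:\,\Delta X_t\ne0}W_t(\Delta X_t)=\mathbb E\int_0^\infty\!\!\int W_t(\xi)\,a_t\,\nu(d\xi)\,dt \tag{1}
$$

for all $\mathbb G$-predictable $W\ge0$. This says exactly that the jump measure of $X$ has $\mathbb G$-compensator $a_t\,\nu(d\xi)\,dt$ [4, Theorem II.1.8].

Let $\mathbb G\supseteq\mathbb F$ satisfy the usual conditions. A *solution* in $\mathbb G$ is an adapted step process $X$ with intensity

$$
\frac{\eta_t\,\lambda(t,X_{t-})}{\gamma(t,X_{t-})},
\qquad\text{where}\quad \gamma(t,X_{t-})=\mathbb E[\eta_t\mid X_{t-}]\ \text{ a.s., for a.e. }t, \tag{2}
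$$

and $\gamma:\mathbb R_+\times\mathbb R^d\to[L,U]$ is Borel. The function $\gamma$ only fixes a jointly measurable version of the conditional expectation. The compensator does not depend on its choice.

**Theorem 1.** *Suppose that $\Omega$ carries i.i.d. $\mathrm{Exp}(1)$ variables $(E_k)$ and i.i.d. $\nu$-distributed variables $(J_k)$, with $\mathcal F_\infty$, $(E_k)$ and $(J_k)$ independent. Then there exist a filtration $\mathbb G\supseteq\mathbb F$ on the same space, satisfying the usual conditions, and a solution $X$ in $\mathbb G$.*

### Previously known results

Alfonsi, Labart and Lelong [2] proved existence and uniqueness for unit jumps on a finite state space, with $\eta=f(Y)$. Their $Y$ is a Markov chain or a jump diffusion, whose dynamics may depend on $X$. They obtain existence from a Fokker–Planck equation in the first case and from an interacting particle system in the second.

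For a general exogenous $\eta$, the best results I know are those of Larsson and Long [5]. They prove Theorem 1 for $d=1$ and $\lambda\ge L$ in two cases.

- **[5, Theorem 3.2]:** $\nu=\delta_1$. The proof solves a separate fixed point problem at each level of $X$, by induction.
- **[5, Theorem 4.3]:** $\nu$ is discrete with finite first moment, and $\mathbb E|\eta_t-\eta_s|\le C_T|t-s|^\alpha$ on each $[0,T]$, for some $\alpha\in(0,1]$. The proof expands the conditional expectations over all finite jump sequences and derives Hölder estimates and lower bounds for the resulting series. It then applies the theorems of Arzelà–Ascoli, Tychonoff and Schauder.

Both proofs rest on a Cox construction with infinitely many successive enlargements of the filtration. For counting processes, [5, Theorem 3.5] also gives uniqueness in law within a natural class. Continuous jump laws, and uniqueness beyond counting processes, are listed as open at the end of [5].

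### What is new

Section 2 proves both existence theorems at once, in about a page, and uses no result of [2] or [5]. There is no induction over levels, series expansion, compactness argument or lower bound on $\mathbb P(X_{t-}=x)$. The Hölder condition, the discreteness and moment conditions on $\nu$, and the lower bound on $\lambda$ all disappear. The bounds on $\eta$ are kept.

Section 3, which is not needed for Theorem 1, identifies the marginals and proves uniqueness in law for every $\nu$.

The ingredients have precedents. Iterating on the intensity of a thinned Poisson process is the method of Kerstan and of Brémaud and Massoulié; see [3]. Thinning and a total variation contraction appear in the uniqueness proof of [2], where conditional expectations are compared state by state. Lemma 2 below is a relative of that estimate and of the inequalities of Neveu [6] and Rogge [7].

The simplification comes from two choices. We take the intensity as the unknown, and we make time part of the probability space. The whole nonlinearity is then one conditional expectation, which a sign argument controls.

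## 2. Proof of Theorem 1

**Lemma 2.** *On any probability space, let $\eta$ be a random variable in $[L,U]$, let $Y,Y'$ be random vectors in $\mathbb R^n$, and let $\lambda$ be a Borel function with values in $[0,U]$. Put*

$$
A=\frac{\eta\,\lambda(Y)}{\mathbb E[\eta\mid Y]},\qquad A'=\frac{\eta\,\lambda(Y')}{\mathbb E[\eta\mid Y']}.
$$

*Then $\mathbb E|A-A'|\le 3K\,\mathbb P(Y\ne Y')$.*

*Proof.* Write the denominators as $g(Y)$ and $g'(Y')$, with $g,g'$ Borel and $[L,U]$-valued. Let $\sigma=\operatorname{sgn}(g'-g)$ and

$$
D=\sigma(Y)\big(A-\lambda(Y)\big)-\sigma(Y')\big(A'-\lambda(Y')\big).
$$

Since $\mathbb E[A\mid Y]=\lambda(Y)$ and $\mathbb E[A'\mid Y']=\lambda(Y')$, we have $\mathbb ED=0$. On $\{Y=Y'\}$ we have $D=\sigma(Y)(A-A')=|A-A'|$. Finally, $A$, $A'$ and $\lambda$ take values in $[0,K]$, so $|A-A'|\le K$ and $|D|\le2K$. Hence

$$
\mathbb E|A-A'|=\mathbb E\big[|A-A'|-D\big]\le3K\,\mathbb P(Y\ne Y').\qquad\blacksquare
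$$

**Step 1: thinning.** Put

$$
T_k=(E_1+E_3+\dots+E_{2k-1})/K,\qquad V_k=Ke^{-E_{2k}}.
$$

The $T_k$ form a Poisson process of rate $K$, and the $V_k$ are uniform on $[0,K]$. So the points $(T_k,V_k,J_k)$ form a Poisson random measure $N$ on $\mathbb R_+\times[0,K]\times\mathbb R^d$, with mean measure $dt\,dv\,\nu(d\xi)$, independent of $\mathcal F_\infty$.

Let $\mathbb G$ be the smallest right-continuous filtration that contains $\mathbb F$ and makes $N$ adapted. It satisfies the usual conditions. The points after time $s+\varepsilon$ are independent of $\mathcal G_s$ for every $\varepsilon>0$, hence so are the points after time $s$. This gives the standard compensation formula

$$
\mathbb E\sum_kH_{T_k}(V_k,J_k)=\mathbb E\int_0^\infty\!\!\int_0^K\!\!\int H_t(v,\xi)\,\nu(d\xi)\,dv\,dt \tag{3}
$$

for $\mathbb G$-predictable $H\ge0$. (It holds by independence for $H=\mathbf 1_{G\times(s,t]\times B}$ with $G\in\mathcal G_s$, and extends by monotone classes.)

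Let $\mathcal A$ be the set of $\mathbb G$-predictable processes with values in $[0,K]$. For $a\in\mathcal A$, define the adapted step process

$$
X^a_t=\sum_{k:\,T_k\le t}J_k\,\mathbf 1\{V_k\le a_{T_k}\}.
$$

Taking $H_t(v,\xi)=W_t(\xi)\mathbf 1\{v\le a_t\}$ in (3) shows that $X^a$ has intensity $a$.

If $X^a_{t-}\ne X^b_{t-}$, then some point before time $t$ is kept by exactly one of $a$ and $b$. Counting such points with (3) gives

$$
\mathbb P(X^a_{t-}\ne X^b_{t-})\le\int_0^t\mathbb E|a_s-b_s|\,ds. \tag{4}
$$

**Step 2: contraction.** Equip $\Omega\times\mathbb R_+$ with the $\mathbb G$-predictable $\sigma$-field and the probability measure

$$
\mathbb Q=\mathbb P\otimes6Ke^{-6Kt}\,dt.
$$

Modulo null sets, $\mathcal A$ is a nonempty closed subset of $L^1(\mathbb Q)$. Both $\eta$ and $Y^a(\omega,t)=(t,X^a_{t-}(\omega))$ are random variables on this space. Define $\Phi:\mathcal A\to\mathcal A$ by

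$$
\Phi(a)=\frac{\eta\,\lambda(Y^a)}{\mathbb E_{\mathbb Q}[\eta\mid Y^a]}.
$$

Lemma 2 under $\mathbb Q$, followed by (4) and Fubini's theorem, gives

$$
\|\Phi(a)-\Phi(b)\|_{L^1(\mathbb Q)}
\le3K\,\mathbb Q(Y^a\ne Y^b)
\le3K\int_0^\infty e^{-6Ks}\,\mathbb E|a_s-b_s|\,ds
=\tfrac12\|a-b\|_{L^1(\mathbb Q)}.
$$

Thus $\Phi$ is well defined on equivalence classes and, by Banach's theorem, has a unique fixed point $a$.

**Step 3: the fixed point is a solution.** Put $X=X^a$ and write $\mathbb E_{\mathbb Q}[\eta\mid Y^a]=\gamma(Y^a)$, with $\gamma$ Borel and $[L,U]$-valued. The predictable process $\eta_t\lambda(t,X_{t-})/\gamma(t,X_{t-})$ equals $a$ outside a $\mathbb P\otimes dt$-null set, so it is an intensity of $X$.

Fix a Borel set $B\subseteq\mathbb R^d$. The variable $\eta-\gamma(Y^a)$ is $\mathbb Q$-orthogonal to $\mathbf 1_C(t)\mathbf 1_B(X_{t-})$ for every Borel $C\subseteq\mathbb R_+$. Therefore

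$$
\mathbb E\big[(\eta_t-\gamma(t,X_{t-}))\mathbf 1_B(X_{t-})\big]=0\quad\text{for a.e. }t.
$$

Letting $B$ run through a countable generating algebra gives $\gamma(t,X_{t-})=\mathbb E[\eta_t\mid X_{t-}]$ for a.e. $t$. This proves Theorem 1. $\blacksquare$

### Recovering the exact statements of [5]

In [5], the bounds $L\le\eta,\lambda\le U$ hold only almost everywhere, and $\lambda(t,\cdot)$ is defined only on the countable set $S$ of finite sums of atoms of $\nu$. Clip $\eta$ and $\lambda$ to $[L,U]$, and set $\lambda=L$ off $S$. The resulting $X$ stays in $S$, so these changes affect (2) only on a $\mathbb P\otimes dt$-null set. This gives [5, Theorem 4.3].

For [5, Theorem 3.2], take $J_k\equiv1$. Since $\lambda\ge L$, we may take $a\ge L^2/U$. Infinitely many $V_k$ lie below this level, so $X$ is a counting process with finite jump times $0<\tau_1<\tau_2<\cdots$. We have $\mathbb EX_t\le Kt$, and (1) with $W=\mathbf 1_{G\times(s,t]}$, $G\in\mathcal G_s$, shows that

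$$
X_t-\int_0^t\frac{\eta_s}{\mathbb E[\eta_s\mid X_{s-}]}\,\lambda(s,X_{s-})\,ds
$$

is a $\mathbb G$-martingale.

## 3. Marginals and uniqueness in law

We use throughout that (1) implies $X_s=X_{s-}$ a.s. for each fixed $s$.

### Marginals

The following extends [5, Corollaries 3.3 and 4.6].

**Proposition 3.** *Let $X$ be a solution, and let $\widehat X$ be any step process with intensity $\lambda(t,\widehat X_{t-})$. Then $X_t$ and $\widehat X_t$ have the same law for every $t$.*

Such an $\widehat X$ exists, for instance by Theorem 1 with constant $\eta$.

*Proof.* For Borel $f$ with $|f|\le1$, put $\mathcal Lf(x)=\int(f(x+\xi)-f(x))\,\nu(d\xi)$. Write $f(X_t)-f(0)$ as a sum over jumps, apply (1), and condition on $X_{s-}$. This gives

$$
\mathbb Ef(X_t)=f(0)+\int_0^t\mathbb E\big[\lambda(s,X_s)\,\mathcal Lf(X_s)\big]\,ds.
$$

The same identity holds for $\widehat X$. Hence $\delta(t)=\sup_{s\le t}\sup_{|f|\le1}|\mathbb Ef(X_s)-\mathbb Ef(\widehat X_s)|$ satisfies $\delta(t)\le2U\int_0^t\delta(s)\,ds$. Gronwall's lemma gives $\delta=0$. $\blacksquare$

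### Uniqueness in law

As in [5], we regard $\eta$ as a random element of $L^\infty(\mathbb R_+;[L,U])$ with its weak-* Borel $\sigma$-field. Without further conditions the law of $(\eta,X)$ is not unique: in [5, Example 3.4], one solution jumps together with $\eta$ and another does not. We impose two standard conditions from the theory of enlargement of filtrations [1].

- **Immersion:** every (càdlàg) $\mathbb F$-martingale is a $\mathbb G$-martingale.
- **Avoidance:** $\Delta X_\rho=0$ a.s. for every finite $\mathbb F$-stopping time $\rho$.

The solution of Section 2 satisfies both, because $N$ is independent of $\mathcal F_\infty$ and each $T_k$ has a density.

**Theorem 4.** *Among solutions satisfying immersion and avoidance, on arbitrary filtered spaces, the law of $(\eta,X)$ is determined by $\lambda$, $\nu$ and the law of $\eta$.*

*Proof.* We first show that in (1) the integrand may depend on the whole path of $\eta$. Let $a$ be the intensity (2). Fix $F\in\mathcal F_\infty$ and a Borel set $B\subseteq\mathbb R^d\setminus\{0\}$, and consider the càdlàg processes

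$$
R_t=\mathbb P(F\mid\mathcal F_t),\qquad M_t=\sum_{s\le t}\mathbf 1_B(\Delta X_s)-\nu(B)\int_0^ta_s\,ds.
$$

By (1), $M$ is a $\mathbb G$-martingale with integrable variation on bounded intervals. By immersion, $R$ is a bounded $\mathbb G$-martingale with limit $\mathbf 1_F$, so $R_t=\mathbb P(F\mid\mathcal G_t)$.

The jumps of $R$ are exhausted by countably many $\mathbb F$-stopping times, so avoidance gives $[R,M]=\sum\Delta R\,\Delta M=0$. Thus $RM$ is a local martingale, and by the bounds just noted it is a martingale. For $s<t$ and $G\in\mathcal G_s$,

$$
\mathbb E[\mathbf 1_{F\cap G}(M_t-M_s)]=\mathbb E[\mathbf 1_G(R_tM_t-R_sM_s)]=0.
$$

By monotone classes, (1) therefore holds for all $W\ge0$ that are predictable for $(\mathcal G_t\vee\mathcal F_\infty)_{t\ge0}$.

Now let $Z_t=(\eta,X_{\cdot\wedge t})$. Write its possible values as $z=(w,x)$, where $x$ is a càdlàg path. Evaluate $w$ by $w_s=\limsup_n n\int_s^{s+1/n}w$. This is jointly measurable in $(s,w)$, and it recovers $\eta_s$ almost everywhere by Lebesgue's differentiation theorem. For measurable $f$ with $|f|\le1$, put

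$$
r_s(z)=\frac{w_s\,\lambda(s,x_s)}{\gamma(s,x_s)},\qquad
\mathcal L_sf(z)=\int\big(f(w,x+\xi\mathbf 1_{[s,\infty)})-f(w,x)\big)\,\nu(d\xi).
$$

The process $Z$ changes only when $X$ jumps. Summing over these jumps and using the extended form of (1), we get

$$
\mathbb Ef(Z_t)=\mathbb Ef(\eta,0)+\int_0^t\mathbb E\big[(r_s\,\mathcal L_sf)(Z_s)\big]\,ds. \tag{5}
$$

Take a second solution, marked by primes, for which $\eta'$ has the law of $\eta$. Let

$$
\delta(t)=\sup_{|f|\le1}|\mathbb Ef(Z_t)-\mathbb E'f(Z'_t)|.
$$

This function is bounded and nondecreasing. We repeat the sign argument of Lemma 2. Put $\sigma_s(z)=\operatorname{sgn}(\gamma'-\gamma)(s,x_s)$ and

$$
h_s(z)=\sigma_s(z)\big(r_s(z)-\lambda(s,x_s)\big),\qquad
h'_s(z)=\sigma_s(z)\big(r'_s(z)-\lambda(s,x_s)\big).
$$

Then $|r_s-r'_s|=h_s-h'_s$ and $|h'_s|\le K$. By (2), $\mathbb Eh_s(Z_s)=0=\mathbb E'h'_s(Z'_s)$ for a.e. $s$. For such $s$,

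$$
\mathbb E|r_s-r'_s|(Z_s)=\mathbb E'h'_s(Z'_s)-\mathbb Eh'_s(Z_s)\le K\delta(s).
$$

Subtract the two versions of (5). Since $|\mathcal L_sf|\le2$ and $|r'_s\mathcal L_sf|\le2K$,

$$
\delta(t)\le\int_0^t\Big(2\,\mathbb E|r_s-r'_s|(Z_s)+2K\delta(s)\Big)\,ds\le4K\int_0^t\delta(s)\,ds.
$$

Gronwall's lemma gives $\delta=0$. $\blacksquare$

**Theorem 4 contains [5, Theorem 3.5].** Let $\tau_k$ be the jump times of $X$. Let $\mathbb G^k$ be the right-continuous filtration generated by $\mathbb F$ and the first $k$ jumps, with $\mathbb G^0=\mathbb F$. That theorem assumes that each $\mathbb G^k$ is immersed in $\mathbb G$, and that each process $\mathbb P(\tau_k>t\mid\mathcal G^{k-1}_t)$ has a continuous, strictly positive version.

Our immersion condition is the case $k=0$. For avoidance, note that immersion of $\mathbb G^{k-1}$ gives $\mathbb P(F\mid\mathcal G_t)=\mathbb P(F\mid\mathcal G^{k-1}_t)$ for all $F\in\mathcal G^{k-1}_\infty$. Hence

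$$
\mathbb P(\tau_k>t\mid\mathcal G^{k-1}_\infty)=\mathbb P(\tau_k>t\mid\mathcal G^{k-1}_t).
$$

The right side is continuous in $t$, so the conditional law of $\tau_k$ given $\mathcal G^{k-1}_\infty$ has no atoms in $\mathbb R_+$. A finite $\mathbb F$-stopping time $\rho$ is $\mathcal G^{k-1}_\infty$-measurable, so $\mathbb P(\tau_k=\rho)=0$.

This argument does not use the jump sizes. The uniqueness theorem of [5] therefore holds for every jump law $\nu$.
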